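\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}
\begin{document}
\title{Generic Uniqueness and Sharp Geometric Thresholds for
Semilinear Dirichlet Problems in Epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive bounded solutions of $-\Delta u=f(u)$ that vanish on
the boundary of an epigraph $\{y>\varphi(x')\}\subset\R^d$, where $f$ is a
positive reaction. Berestycki, Caffarelli and Nirenberg proved uniqueness
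and monotonicity for globally Lipschitz $\varphi$, and Ji recently showed
that uniqueness can fail in other epigraphs when $d\geq3$. We prove that in
every continuous epigraph, in every dimension, uniqueness and monotonicity
hold for the reaction $\lambda f$ for all but countably many $\lambda>0$.
The exceptional set can be dense. In uniformly smooth epigraphs there are no
exceptions if $|\nabla\varphi|=o(|x'|^2)$, if the oscillation of $\varphi$ on
unit balls is $o(\log|x'|)$, or if $\varphi$ is convex. Both growth
conditions are optimal for $d\geq4$, and the exponent $2$ is also optimal for
$d=3$. For $d\geq5$ we construct a positive bounded solution that is not
monotone.
\end{abstract}

\medskip

\section{Introduction}

This paper is concerned with positive bounded solutions of
\begin{equation}\label{main}
 \begin{cases}
 -\Delta u=f(u)&\text{in }\Omega,\\
 u=0&\text{on }\partial\Omega,
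 \end{cases}
\end{equation}
in the epigraph of a continuous function,
\begin{equation}\label{epi}
 \Omega=\{x=(x',y)\in\R^{d-1}\times\R:y>\varphi(x')\},\qquad d\geq2.
\end{equation}
Throughout, $f$ is a \emph{positive reaction} in the terminology of
\cite{BG2026}. That is, for some $\gamma\in(0,1]$,
\begin{equation}\label{reaction}
 \begin{gathered}
 f\in C^{1,\gamma}_{\mathrm{loc}}([0,+\infty)),\qquad
 f(0)=f(1)=0,\qquad f'(0)>0>f'(1),\\
 f>0\ \text{ on }(0,1),\qquad f<0\ \text{ on }(1,+\infty).
 \end{gathered}
\end{equation}
Solutions belong to $C^2(\Omega)$, and the boundary condition means that $u$
lies in
\[
 \cH(\Omega):=\{u:\eta u\in H^1_0(\Omega)\text{ for all }
 \eta\in C_c^\infty(\R^d)\}.
\]
This includes every positive bounded solution that vanishes continuously on
$\partial\Omega$, and the two notions agree if $\partial\Omega$ is locally
Lipschitz. We call $\Omega$ \emph{uniformly $C^{2,\gamma}$} if, in a ball of
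fixed radius about each boundary point and in rotated coordinates, $\Omega$
is the region above a graph whose $C^{2,\gamma}$ norm is bounded by a fixed
constant. This is the standing assumption in \cite{BG2025,BG2026,Ji2026}.

Solutions of \eqref{main} are the equilibria of the reaction--diffusion
equation $\partial_tU=\Delta U+f(U)$ with an absorbing boundary. In $\R^d$
the only positive bounded equilibrium is the constant $1$ \cite{AW1978}. In
other domains growth competes with absorption, and the number of equilibria
depends on $f$ and on the geometry. When $f(s)/s$ is strictly decreasing,
Berestycki and Graham \cite{BG2025} proved uniqueness in general domains
under a spectral condition at infinity; see Rossi and Tough \cite{RT2026} for
the role of the dimension in that problem. For arbitrary positive reactions,
uniqueness holds outside star-shaped obstacles by \cite{BG2026,JW2026}.
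Bistable reactions are studied in \cite{BGW2025}.

The classical theorem on epigraphs is due to Berestycki, Caffarelli and
Nirenberg \cite{BCN1997}: if $\varphi$ is globally Lipschitz, then
\eqref{main} has a unique positive bounded solution, and it is increasing
in $y$. Monotonicity is also known in coercive epigraphs \cite{EL1982} and in
large classes of epigraphs bounded from below \cite{BFS2025}. Berestycki and
Graham \cite{BG2026} extended uniqueness to asymptotically uniformly
Lipschitz epigraphs, which include the convex ones when $d=2$. They asked
whether it holds in all epigraphs \cite[Open Question~2]{BG2026}. Ji
\cite{Ji2026} showed that it does for $d=2$. For $d\geq3$ he constructed
counterexamples, in which the slope of $\varphi$ grows exponentially and the
width of a thin part of $\Omega$ is tuned to $f$. This leaves the following
question.

\emph{How much of the theorem of Berestycki, Caffarelli and Nirenberg
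survives in an arbitrary epigraph, and how far can its Lipschitz hypothesis
be weakened?}

Our first theorem shows that both of its conclusions survive, apart from
countably many values of a parameter. Let $\Sigma(f,\Omega)$ be the set of
$\lambda>0$ for which \eqref{main}, with $\lambda f$ in place of $f$, has
more than one positive bounded solution.

\begin{thm}\label{thm-generic}
Let $d\geq2$, let $\varphi$ be continuous, and let $f$ satisfy
\eqref{reaction}. Then $\Sigma(f,\Omega)$ is at most countable. For every
other $\lambda>0$, problem \eqref{main} with the reaction $\lambda f$ has
exactly one positive bounded solution $u$, and $\partial_yu>0$ in $\Omega$.
\end{thm}

Replacing $f$ by $\lambda f$ is equivalent to replacing $\Omega$ by
$\sqrt\lambda\,\Omega$. Thus the question of Berestycki and Graham has a
positive answer for all but countably many dilations of any epigraph, with no
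assumption on the regularity or the growth of $\varphi$. The second theorem
gives conditions under which there are no exceptions.

\begin{thm}\label{thm-geometry}
Let $d\geq2$, let $\Omega$ be a uniformly $C^{2,\gamma}$ epigraph, and let
$f$ satisfy \eqref{reaction}. Assume one of the following:
\begin{enumerate}
 \item[(i)] $\varphi$ is locally Lipschitz and
 $|\nabla\varphi(x')|=o(|x'|^2)$ as $|x'|\to\infty$;
 \item[(ii)] $\osc_{B_1(x')}\varphi=o(\log|x'|)$ as $|x'|\to\infty$;
 \item[(iii)] $\varphi$ is convex.
\end{enumerate}
Then \eqref{main} has exactly one positive bounded solution $u$, and
$\partial_yu>0$ in $\Omega$.
\end{thm}

Condition (ii) holds whenever $\varphi$ is bounded or uniformly continuous.
Under (i) or (ii), translates of $\Omega$ may converge to a slab in which
\eqref{main} has several positive solutions. The next theorem shows that
Theorem~\ref{thm-generic} and the two growth conditions are sharp, and that
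monotonicity itself can fail.

\begin{thm}\label{thm-sharp}
Let $f$ satisfy \eqref{reaction}, and suppose that $f(s)/s$ is concave on
$(0,1)$ and exceeds $f'(0)$ somewhere in $(0,1)$. Let $\varepsilon\in(0,1)$.
\begin{enumerate}
 \item[(i)] For $d\geq3$, every countable subset of $(0,+\infty)$ is
 contained in $\Sigma(f,\Omega)$ for some smooth epigraph
 $\Omega\subset\R^d$.
 \item[(ii)] In each of the following three cases there is a uniformly
 $C^{2,\gamma}$ epigraph with the stated bound in which \eqref{main} has at
 least two positive bounded solutions:
 \begin{align*}
  d&\geq4\quad\text{and}\quad|\nabla\varphi(x')|\leq C(1+|x'|)^2;\\
  d&\geq4\quad\text{and}\quad|\varphi(x')|\leq C\log(2+|x'|);\\
  d&=3\quad\text{and}\quad|\nabla\varphi(x')|\leq C(1+|x'|)^{2+\varepsilon}.
 \end{align*}
 \item[(iii)] For $d\geq5$ there is a uniformly $C^{2,\gamma}$ epigraph with
 \[
  |\varphi(x')|\leq C\log(2+|x'|),\qquad
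  |\nabla\varphi(x')|\leq C(1+|x'|)^{2+\varepsilon},
 \]
 in which \eqref{main} has a positive bounded solution $u$ such that
 $\partial_yu$ changes sign.
\end{enumerate}
\end{thm}

The hypothesis on $f$ is that of \cite[Theorem~1(ii)]{Ji2026}. It is
satisfied by $f(s)=s(s+a)(1-s)$ with $0<a<1$. We do not decide whether the
conditions $o(|x'|^2)$ and $o(\log|x'|)$ are exactly optimal for $d=3$, or
whether monotonicity can fail for $d=3,4$. Also, Theorem~\ref{thm-geometry}
uses the uniform regularity of $\partial\Omega$, which is not needed in
\cite{BCN1997}.

Theorem~\ref{thm-generic} combines two known ideas. The smallest and the
largest solution are monotone, so they minimize the energy by the principle
of Alberti, Ambrosio and Cabr\'e \cite{AAC2001}. Minimizers for different
values of $\lambda$ are ordered by an exchange argument that Ji and Wu
\cite{JW2026} used for star-shaped obstacles. The gaps between the smallest
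and the largest solution are therefore disjoint for different $\lambda$.

The main new object in Theorem~\ref{thm-geometry} is the function
\[
 H(x',y)=\int_0^\infty\bigl(v(x',y)-u(x',y+t)\bigr)_+\,dt,
\]
where $u$ and $v$ are the smallest and the largest solution. It records the
contacts of $v$ with all vertical translates of $u$ at once. Both $H$ and
$\nabla H$ vanish on $\partial\Omega$, and $\Delta H$ equals a nonnegative
function $\Gamma$ up to an error $O(H)$. We bound $\Gamma$ from above by a
Caccioppoli inequality for the heights of the level sets. This is a nonlinear
version of the Liouville argument of \cite{BCN1997b}, and it uses a local form
of the flux identity of \cite{Ji2026}. We bound $\Gamma$ from below by using
the vanishing Cauchy data of $H$. The convex case follows from a weighted
Pohozaev identity. For Theorem~\ref{thm-sharp} we start from the front and the
barriers of \cite{Ji2026}, and we bend the front along the graph of a general
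subharmonic function. The nonmonotone solution has three fronts, and the
middle one is reversed.

Theorems~\ref{thm-generic}, \ref{thm-geometry} and \ref{thm-sharp} are proved
in Sections~\ref{sec-generic}, \ref{sec-geometry} and \ref{sec-sharp},
respectively.

\section{Uniqueness for all but countably many
\texorpdfstring{$\lambda$}{lambda}}\label{sec-generic}

In this section $\varphi$ is only continuous. We write
\[
 e:=(0,\dots,0,1),\quad u^t:=u(\cdot+te),\quad
 \rho(x):=\dist(x,\R^d\setminus\Omega),\quad M:=1+\max_{[0,1]}|f'|.
\]
The function $t\mapsto\rho(x+te)$ is nondecreasing and tends to $+\infty$
locally uniformly in $x$. Elements of $\cH(\Omega)$ are extended by zero. A
positive bounded solution $u$ is then a weak subsolution in $\R^d$, as one
sees by testing with $\eta\min\{1,u/\delta\}$ and letting $\delta\to0$.

The first lemma is known in smooth domains
\cite[Proposition~2.2]{Ji2026}. We recall the proof to show that it needs no
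regularity.

\begin{lem}\label{lem-extremal}
\begin{enumerate}
 \item[(i)] For each $\theta\in(0,1)$ there is $R_\theta\geq1$ such that
 every positive bounded solution $u$ satisfies $u<1$ in $\Omega$ and
 $u\geq\theta$ on $\{\rho\geq R_\theta\}$.
 \item[(ii)] Let $q\in\cH(\Omega)$ be a weak subsolution, and let $Z$ be a
 weak supersolution that is $H^1$ on bounded open subsets of $\Omega$. If
 $0\leq q\leq Z\leq1$ and $q\not\equiv0$, then there is a positive solution
 between $q$ and $Z$.
 \item[(iii)] There are a smallest positive bounded solution $\underline u$
 and a largest one $\overline u$. They satisfy $\partial_y\underline u>0$ and
 $\partial_y\overline u>0$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For some $c>0$ we have $f(u)\leq-c(u-1)$ on $\{u>1\}$. Testing the
equation with $(u-1)_+e^{-\delta|x|}$ for small $\delta$ gives $u\leq1$, and
the strong maximum principle gives $u<1$. Choose $r$ such that the first
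Dirichlet eigenvalue of $B_r$ is less than $\inf_{0<s\leq\theta}f(s)/s$. Let
$\phi$ be the first eigenfunction, with $\phi(0)=1$, extended by zero. If
$\overline{B_r(x_0)}\subset\Omega$, then the functions
\begin{equation}\label{bump}
 a\phi(\cdot-x_0),\qquad0<a\leq\theta,
\end{equation}
are subsolutions, and they are strict subsolutions in $B_r(x_0)$. They lie
below $u$ for small $a$ and cannot touch $u$ from below. Hence
$u\geq\theta\phi(\cdot-x_0)$, and we take $R_\theta=r+1$.

(ii) For $0\leq h\leq1$, let $Th\in\cH(\Omega)$ be the bounded solution of
$(-\Delta+M)Th=Mh+f(h)$. It is obtained by exhausting $\Omega$ with bounded
open sets, and $0\leq Th\leq1$. The weak maximum principle holds for bounded
functions, again by testing with an exponential weight. Therefore $T$
preserves order, $q\leq Tq$ and $TZ\leq Z$. The sequence $T^nq$ increases and
is locally bounded in $H^1(\R^d)$. Its limit is the required solution.

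(iii) Fix one of the functions \eqref{bump} and call it $q_0$. Set
$\underline u:=\lim T^nq_0$ and $\overline u:=\lim T^n1$. Every positive
bounded solution lies between $q_0$ and $1$ by the proof of (i), and hence
between $\underline u$ and $\overline u$. Let $t>0$. Then $\underline u^t$ is
a supersolution in $\Omega$, and it lies above $q_0$ by the same argument.
Thus $\underline u\leq\underline u^t$. The function
$\overline u^{-t}\in\cH(\Omega)$ is a subsolution, so
$\overline u^{-t}\leq\overline u$. The two vertical derivatives are therefore
nonnegative solutions of the linearized equations. They are not identically
zero by (i), so they are positive.
\end{proof}

Set $F(s):=\int_0^sf(t)\mathbf 1_{[0,1]}(t)\,dt$ for $s\in\R$, and
\[
 E_\lambda(w;D):=\int_D\Bigl(\tfrac12|\nabla w|^2-\lambda F(w)\Bigr)dx.
\]
The next lemma adapts \cite[Section~4]{AAC2001} to epigraphs. We prove it by
the sliding method of \cite{BN1991}.

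\begin{lem}\label{lem-minimizer}
Let $u$ be a positive bounded solution with $\partial_yu>0$. Then
$E_1(u;D)\leq E_1(u+\psi;D)$ for every bounded open set $D\subset\Omega$ and
every $\psi\in H^1_0(D)$.
\end{lem}

\begin{proof}
By density we may assume that $\psi\in C_c^\infty(\Omega)$, and then that $D$
is smooth, connected and compactly contained in $\Omega$. Let $z$ minimize
$E_1(\cdot\,;D)$ on $u+H^1_0(D)$. Then $z\in C(\overline D)$, the maximum
principle gives $0<z<1$ on $\overline D$, and $-\Delta z=f(z)$. It suffices
to show that $z=u$.

The weak subsolutions $u^{-t}$ are nonincreasing in $t$ and vanish on $D$ for
large $t$. For each $t>0$ we have $u^{-t}<z$ near $\partial D$. Let $t_*$ be
the infimum of those $t>0$ for which $u^{-t}\leq z$ a.e.\ in $D$, and suppose
that $t_*>0$. Then $z-u^{-t_*}$ is a nonnegative, nonzero weak supersolution
of $-\Delta+M$ in $D$. It is positive a.e.\ by
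\cite[Theorem~8.19]{GT2001}. Hence the measure of $D\cap\{u^{-t}>z\}$ tends
to zero as $t\nearrow t_*$. The function $h:=(u^{-t}-z)_+\in H^1_0(D)$
satisfies
\[
 \int_D|\nabla h|^2\,dx\leq M\int_Dh^2\,dx.
\]
The Sobolev inequality now forces $h=0$ for some $t<t_*$, a contradiction.
Thus $u\leq z$. Since $u^t\to1$ uniformly on $\overline D$ as $t\to+\infty$,
the same argument applied to $u^t-z$ gives $z\leq u$.
\end{proof}

Denote by $\underline u_\lambda$ and $\overline u_\lambda$ the smallest and
the largest solution for the reaction $\lambda f$. The following proof is the
exchange argument of \cite[Proposition~2.5]{JW2026}.

\begin{prop}\label{prop-order}
If $0<a<b$, then $\overline u_a\leq\underline u_b$ in $\Omega$.
\end{prop}

\begin{proof}
Put $v:=\overline u_a$, $u:=\underline u_b$ and $h:=(v-u)_+\in\cH(\Omega)$.
Let $\chi=1$ on $B_R$, let $\chi=\cos^2(\frac\pi2(|x|-R))$ on
$B_{R+1}\setminus B_R$, and let $\chi=0$ elsewhere. With
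$D=\Omega\cap B_{R+2}$, Lemma~\ref{lem-minimizer} gives
\begin{equation}\label{exchange}
 0\leq E_b(u+\chi h;D)-E_b(u;D)+E_a(v-\chi h;D)-E_a(v;D).
\end{equation}
The gradient terms in the integrand add up to
\[
 -\chi(1-\chi)|\nabla h|^2+(2\chi-1)h\nabla h\cdot\nabla\chi
 +h^2|\nabla\chi|^2.
\]
This vanishes on $B_R$. On $B_{R+1}\setminus B_R$ it is at most
$h^2|\nabla\chi|^2/(4\chi(1-\chi))=\pi^2h^2/4$. Since $|F''|\leq M$, the
remaining terms are bounded above on $\{h>0\}$ by
\[
 -(b-a)\chi\bigl(F(v)-F(u)\bigr)+\tfrac12(a+b)M\chi(1-\chi)h^2,
\]
and they vanish elsewhere. Moreover $F(v)-F(u)\geq ch^2$ on $\{h>0\}$,
because $f(s)/(s(1-s))$ is bounded below on $(0,1)$ by a positive constant.
Thus \eqref{exchange} yields
\[
 \int_{B_R}h^2\,dx\leq C\int_{B_{R+1}\setminus B_R}h^2\,dx
\]
with $C$ independent of $R$. Unless $h\equiv0$, the left side grows
exponentially in $R$. This is impossible because $h\leq1$.
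\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
Fix $x_0\in\Omega$. If $\lambda\in\Sigma(f,\Omega)$, the strong maximum
principle gives $\underline u_\lambda(x_0)<\overline u_\lambda(x_0)$. By
Proposition~\ref{prop-order}, the nonempty open intervals
\[
 \bigl(\underline u_\lambda(x_0),\overline u_\lambda(x_0)\bigr),
 \qquad\lambda\in\Sigma(f,\Omega),
\]
are pairwise disjoint. Hence there are at most countably many of them. The
other assertions follow from Lemma~\ref{lem-extremal}(iii).
\end{proof}

\section{Uniqueness under geometric conditions}\label{sec-geometry}

We now prove Theorem~\ref{thm-geometry}. Throughout this section $\Omega$ is
uniformly $C^{2,\gamma}$, with outer unit normal $\nu$. We put
$u:=\underline u$ and $v:=\overline u$, which belong to
$C^2(\overline\Omega)$. We assume for a contradiction that $u\not\equiv v$,
so that $u<v$ in $\Omega$. The constants $c,C>0$ may depend on $f$ and
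$\Omega$, but not on the large parameter $R$ used below.

We begin with standard estimates. Write $\hat z:=z+|\nabla z|$. There is
$r_0\in(0,1)$ with the following property. If $z>0$ solves
$\Delta z+b(x)z=0$ in $\Omega$ with $|b|\leq M$, and $z=0$ on
$\partial\Omega$, then
\begin{equation}\label{harnack}
 \begin{aligned}
 \hat z(x)&\leq C\hat z(\tilde x)&&\text{for }x,\tilde x\in\overline\Omega
 \text{ with }|x-\tilde x|\leq r_0,\\
 \hat z&\leq Cz&&\text{on }\{\rho\geq r_0/2\}.
 \end{aligned}
\end{equation}
Away from the boundary this follows from the Harnack inequality and the
gradient estimate. Near a boundary point, let $x^*$ be a point on the inner
normal at a small fixed distance. The Harnack inequality up to the boundary
\cite{BCN1996} and \cite[Corollary~8.36]{GT2001} bound the local $C^{1,1/2}$
norm of $z$ by $Cz(x^*)$. The Hopf lemma gives $z\geq c\rho\,z(x^*)$.
Together these bounds show that $\hat z$ is comparable to $z(x^*)$. We take
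$r_0$ smaller than the radii in the uniform interior and exterior ball
conditions.

Estimate \eqref{harnack} applies to $u$, $v$ and $v-u$. Every point of
$\overline\Omega$ lies within distance $r_0$ of $\{\rho\geq r_0/2\}$. Since
$u\leq v\leq v^t\leq1$ for $t\geq0$, it follows that
\begin{equation}\label{hat}
 \hat u\leq C\hat v\leq C,\qquad
 \hat v(x)\leq C\hat v(x+te)\quad\text{for }x\in\overline\Omega,\ t\geq0.
\end{equation}
Fix $\theta\in(0,1)$ and $c_0>0$ with $f'\leq-c_0$ on $[\theta,1]$, and set
$R_1:=R_\theta$ and $R_2:=R_1+3$. For $z\in\{u,v\}$ we have
\begin{equation}\label{top}
 1-z\leq Ce^{-c\rho},\qquad|\nabla z|\leq C(1-z).
\end{equation}
The first bound follows from $\Delta(1-z)\geq c_0(1-z)$ on $\{\rho>R_1\}$ by
comparison with a radial solution. The second is clear where $z\leq1/2$.
Elsewhere $\rho\geq c$, and we apply the interior estimates to $1-z$.

\begin{lem}\label{lem-deep}
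Let $\zeta>0$ be smooth, with $|\nabla\zeta|\leq\zeta$ and
$|\Delta\zeta|\leq c_0\zeta/2$. Let $0\leq Z\in C^2(\Omega)$ satisfy
$\zeta Z\in L^1(\Omega)$ and $\Delta Z\geq c_0Z$ on $\{\rho>R_1\}$. Then,
with $C$ independent of $\zeta$ and $Z$,
\[
 \int_{\{\rho>R_2\}}\zeta Z\,dx\leq C\int_{\{R_1<\rho\leq R_2\}}\zeta Z\,dx.
\]
\end{lem}

\begin{proof}
Let $\beta$ be the mollification at scale $1$ of the characteristic function
of $\{\rho>R_1+3/2\}$. We test the inequality with $\beta\zeta$. A cutoff at
infinity can be removed because $\zeta Z$ is integrable. This gives
\[
 c_0\int\beta\zeta Z\,dx\leq\int Z\Delta(\beta\zeta)\,dx
 \leq\frac{c_0}2\int\beta\zeta Z\,dx
 +C\int_{\{R_1<\rho\leq R_2\}}\zeta Z\,dx.\qedhere
\]
\end{proof}

For $x\in\Omega$, let $\tau(x)>0$ be the unique number with
$u(x+\tau(x)e)=v(x)$, and define
\begin{equation}\label{defH}
 H(x):=\int_0^{\tau(x)}(v-u^t)(x)\,dt,\qquad
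 \Gamma(x):=\frac{|\nabla v(x)-\nabla u(x+\tau(x)e)|^2}{u_y(x+\tau(x)e)}.
\end{equation}
By the implicit function theorem, $\tau\in C^2(\Omega)$ and
\[
 \nabla v(x)-\nabla u(x+\tau e)=u_y(x+\tau e)\nabla\tau(x).
\]
The integrand in \eqref{defH} vanishes at $t=\tau(x)$. Hence
\[
 \nabla H=\int_0^\tau\nabla(v-u^t)\,dt,\qquad
 \Delta H=\Gamma-\int_0^\tau\bigl(f(v)-f(u^t)\bigr)dt.
\]
Since $u<u^t<v$ for $0<t<\tau$, we obtain
\begin{equation}\label{eqH}
 |\Delta H-\Gamma|\leq MH\ \text{ in }\Omega,\qquad
 \Delta H\geq c_0H\ \text{ on }\{\rho>R_1\}.
\end{equation}
For every $t>0$ we have $u^t>0=v$ on $\partial\Omega$. Therefore
\begin{equation}\label{cauchy}
 \tau\to0\ \text{ at every point of }\partial\Omega,\qquad
 0<H\leq C\tau\rho,\qquad|\nabla H|\leq C\tau.
\end{equation}
In particular, the zero extension of $H$ satisfies $\Delta H\geq-MH$ weakly
in $\R^d$. The mean value inequality for subsolutions gives
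\begin{equation}\label{mean}
 H(x)\leq C(r)\int_{B_r(x)}H\qquad\text{for }0<r\leq1.
\end{equation}

For $R\geq1$ we use the weights
\[
 \zeta_0(x'):=(R^2+|x'|^2)^{-d-3},\qquad
 \zeta_1(x'):=(R^2+|x'|^2)^{-d-4},
\]
which satisfy $|\nabla\zeta_0|^2/\zeta_0\leq C\zeta_1$. The next lemma is the
upper bound for $\Gamma$.

\begin{lem}\label{lem-upper}
If $|\varphi(x')|\leq C(1+|x'|)^3$, then $\zeta_1H\in L^1(\Omega)$ and
\[
 \int_\Omega\zeta_0\,\Gamma\,v_y\,dx\leq C\int_\Omega\zeta_1H\hat v\,dx.
\]
\end{lem}

\begin{proof}
On $Q:=\R^{d-1}\times(0,1)$ define the heights $h_u,h_v\in C^2(Q)$ by
\[
 u(x',h_u(x',s))=s=v(x',h_v(x',s)).
\]
Set $w:=h_u-h_v>0$ and
\[
 \bp=(\bp',p_d):=\nabla u(x',h_u),\qquad\bq=(\bq',q_d):=\nabla v(x',h_v).
\]
Then $\nabla_{x'}h_u=-\bp'/p_d$ and $\partial_sh_u=1/p_d$. By the chain rule,
\[
 \diver_{x'}\bp'=\Delta_{x'}u-\frac{\bp'\cdot\nabla_{x'}u_y}{p_d},\qquad
 \partial_s\frac{|\bp|^2}2=\frac{\bp'\cdot\nabla_{x'}u_y}{p_d}+u_{yy}.
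\]
The sum of these two expressions is $-f(s)$, and the same holds for $\bq$.
Hence the bounded vector field
\[
 J:=\Bigl(\bq'-\bp',\ \tfrac12(|\bq|^2-|\bp|^2)\Bigr)
\]
is divergence free in $Q$. Direct calculation gives
\[
 J\cdot\nabla h_u=\frac{|\bq-\bp|^2}{2p_d}+q_d-p_d,\qquad
 J\cdot\nabla h_v=-\frac{|\bq-\bp|^2}{2q_d}+q_d-p_d,
\]
and therefore
\begin{equation}\label{dissipation}
 J\cdot\nabla w=\frac{|\bq-\bp|^2}2\Bigl(\frac1{p_d}+\frac1{q_d}\Bigr).
\end{equation}

The growth assumption shows that $\rho(x',y)\geq r$ whenever
$y\geq C(1+|x'|+r)^3$. Thus \eqref{top} gives
\begin{equation}\label{wgrowth}
 w\leq h_u-\varphi\leq C\bigl(1+|x'|+|\log(1-s)|\bigr)^3.
\end{equation}
We integrate $\diver(\zeta_0wJ)$ over $\{|x'|<n\}\times(1/n,1-1/n)$ and let
$n\to\infty$. The lateral boundary term tends to zero by \eqref{wgrowth}. The
bottom term tends to zero by dominated convergence, since $w\to0$ pointwise
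as $s\to0$. The top term tends to zero because the last component of $J$ is
$O((1-s)^2)$ by \eqref{top}. Hence
\[
 \int_Q\zeta_0\,J\cdot\nabla w\leq\int_Qw\,|\nabla\zeta_0|\,|\bq-\bp|<\infty.
\]
By Young's inequality, the last integrand is at most
\[
 \zeta_0\frac{|\bq-\bp|^2}{2q_d}+\frac{|\nabla\zeta_0|^2}{2\zeta_0}\,w^2q_d.
\]
Together with \eqref{dissipation}, this yields
\begin{equation}\label{caccioppoli}
 \int_Q\zeta_0\frac{|\bq-\bp|^2}{p_d}\,dx'\,ds
 \leq C\int_Q\zeta_1w^2q_d\,dx'\,ds.
\end{equation}
The substitution $s=v(x',y)$ turns the left side into
$\int_\Omega\zeta_0\Gamma v_y\,dx$.

For the right side, note that $w^2/2$ is the area of the triangle
\[
 \{(y,t):t>0,\ h_v(x',s)<y<h_u(x',s)-t\}.
\]
Its points are characterized by $t>0$ and $u^t(x',y)<s<v(x',y)$. At these
points $q_d\leq C\hat v(x',y)$ by \eqref{hat}. Fubini's theorem gives
\[
 \int_0^1w^2\,ds=2\int_{\varphi(x')}^\infty H\,dy,\qquad
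 \int_0^1w^2q_d\,ds\leq C\int_{\varphi(x')}^\infty H\hat v\,dy.
\]
The identity and \eqref{wgrowth} show that $\zeta_1H$ is integrable. The
inequality and \eqref{caccioppoli} complete the proof.
\end{proof}

\begin{lem}\label{lem-layer}
Under the assumption of Lemma~\ref{lem-upper}, there is $r_1\in(0,r_0)$ such
that the layer $\Lambda:=\{r_1\leq\rho\leq R_2\}$ satisfies, for all large
$R$,
\[
 \int_\Omega\zeta_1H\hat v\,dx\leq C\int_\Lambda\zeta_1H\hat v\,dx.
\]
\end{lem}

\begin{proof}
By \eqref{mean} and \eqref{harnack},
\[
 (\zeta_1H\hat v)(x)\leq C\int_{\Omega\cap B_{r_0}(x)}\zeta_1H\hat v
 \qquad\text{for }x\in\Omega.
\]
Each ball of radius $r_0$ meets $\{0<\rho<r_1\}$ in a set of measure at most
$Cr_1$. Hence the part of the integral over $\{\rho<r_1\}$ is at most $Cr_1$
times the whole. We fix $r_1$ so that this factor is at most $1/2$. On
$\{\rho>R_1\}$ we have $\theta\leq\hat v\leq C$. Thus \eqref{eqH} and
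Lemma~\ref{lem-deep} control the part over $\{\rho>R_2\}$ when $R$ is large.
\end{proof}

The lower bound for $\Gamma$ is the only place where the precise growth rates
enter.

\begin{lem}\label{lem-lower}
Assume \textup{(i)} or \textup{(ii)} in Theorem~\ref{thm-geometry}. There are
a $\frac14$-Lipschitz function $\ell\geq1$ and a function $\kappa$, both
defined on $\R^{d-1}$ and independent of $R$, with the following properties.
The function $\kappa$ has a positive lower bound on each bounded set,
$|x'|^2\kappa(x')\to\infty$ as $|x'|\to\infty$, and
\begin{equation}\label{lower}
 \kappa(x')H(x)\hat v(x)\leq\ell(x')^{-d}
 \int_{\Omega\cap B_{\ell(x')}(x)}\Gamma\,v_y\qquad\text{for }x\in\Lambda.
\end{equation}
\end{lem}

\begin{proof}
Fix $x\in\Lambda$ and $\ell\geq R_2+2$, and put $D:=\Omega\cap B_\ell(x)$.
Take $\eta\in C_c^\infty(B_\ell(x);[0,1])$ with $\eta=1$ on $B_{\ell-1}(x)$,
and let $\psi$ solve
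\[
 \Delta\psi=(M+1)\psi\ \text{ in }D,\qquad\psi-\eta v_y\in H^1_0(D).
\]
Since $(-\Delta+M+1)v_y\geq0$, we have $0\leq\psi\leq v_y$. Extended by zero
to $\Omega\setminus D$, the function $\psi$ satisfies
$\Delta\psi\geq(M+1)\psi$ weakly in $\Omega$. With
$\beta_n:=\min\{1,(n\rho-1)_+\}$, integration by parts gives
\[
 \int_\Omega\beta_n\psi\,\Delta H\geq(M+1)\int_\Omega\beta_n\psi H
 +\int_\Omega\nabla\beta_n\cdot(H\nabla\psi-\psi\nabla H).
\]
The last integral tends to zero by \eqref{cauchy}. Since
$\Delta H\leq\Gamma+MH$, we conclude that
$\int_D\psi H\leq\int_D\Gamma\psi\leq\int_D\Gamma v_y$. Then \eqref{mean} and
the Harnack inequality for $\psi$ in $B_{r_1}(x)$ yield
\begin{equation}\label{Hpsi}
 H(x)\psi(x)\leq C\int_D\Gamma\,v_y.
\end{equation}

It remains to bound $\psi(x)$ from below. On $\partial\Omega$ we have
$v_y=|\nu\cdot e|\,\hat v$. Suppose that $\xi\in\partial\Omega$, that
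$0<r\leq r_0$, that $B_r(\xi)\subset B_{\ell-1}(x)$, and that
$|\nu\cdot e|\geq\delta$ on $\partial\Omega\cap B_r(\xi)$. Then
\eqref{harnack}, the exterior ball condition and the weak Harnack inequality
at the boundary \cite[Theorem~8.26]{GT2001} give
\begin{equation}\label{patch}
 \psi\geq c\,\delta\,\hat v(\xi)\qquad\text{in }\Omega\cap B_{r/4}(\xi).
\end{equation}

In case (i), take $\ell:=R_2+2$ and let $\xi$ be a boundary point nearest to
$x$. Then \eqref{patch} holds with $r=r_0$ and
\[
 \delta=\delta(x'):=\bigl(1+\|\nabla\varphi\|_{L^\infty(B_\ell(x'))}^2
 \bigr)^{-1/2}.
\]
The Harnack inequality in $B_{\rho(x)}(x)$, together with \eqref{harnack}
along the segment from $\xi$ to $x$, gives
$\psi(x)\geq c\delta(x')\hat v(x)$. By \eqref{Hpsi}, we may take
$\kappa=c\delta$.

In case (ii), set $N(x'):=R_2+\osc_{B_{R_2}(x')}\varphi$. Then
$N=o(\log|x'|)$, and $y-\varphi(x')\leq N$ because $\rho(x)\leq R_2$. Take
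\[
 \ell(x'):=\ell_0+\tfrac14\log(1+|x'|^2),
\]
with $\ell_0$ so large that $\ell\geq N+3$ everywhere. As $t$ runs through
$[0,N]$, the function $\rho(x-te)$ decreases from at least $r_1$ to $0$. On
$\{0<\rho\leq r_1\}$ the function $\rho$ is $C^1$, and $-\nabla\rho$ is the
normal at the nearest boundary point. The mean value theorem provides a point
$\tilde x=x-te$ with $0\leq t\leq N$ and $r_1/2\leq\rho(\tilde x)\leq r_1$
whose nearest boundary point $\xi$ satisfies
$|\nu(\xi)\cdot e|\geq r_1/(2N)$. Since $\nu$ is uniformly Lipschitz,
\eqref{patch} holds with $\delta=r_1/(4N)$ and $r=c/N$.

We join $\xi-\frac r8\nu(\xi)$ to $\tilde x$ along the normal, and then
$\tilde x$ to $x$ along the vertical segment, on which $\rho\geq r_1/2$. This
path is covered by a Harnack chain in $D$ of at most $CN$ balls. Using also
\eqref{harnack}, we find
\[
 \psi(x)\geq e^{-CN}\hat v(\xi),\qquad\hat v(\xi)\geq e^{-CN}\hat v(x).
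\]
By \eqref{Hpsi}, we may take $\kappa=c\,\ell^{-d}e^{-2CN}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-geometry}]
By Lemma~\ref{lem-extremal}(iii), it is enough to derive a contradiction from
$u<v$.

Assume first (i) or (ii). In both cases $|\varphi(x')|\leq C(1+|x'|)^3$. For
large $R$ we have $\ell(x')\leq\frac12(R^2+|x'|^2)^{1/2}$. Hence, if
$|x-\tilde x|<\ell(x')$, then $\ell(x')$ and $\zeta_0(x')$ are comparable to
$\ell(\tilde x')$ and $\zeta_0(\tilde x')$, uniformly in $R$. We multiply
\eqref{lower} by $\zeta_0$ and integrate over $\Lambda$. Fubini's theorem and
Lemmas~\ref{lem-upper} and \ref{lem-layer} give
\[
 \int_\Lambda\kappa\,\zeta_0H\hat v\,dx
 \leq C\int_\Omega\zeta_0\,\Gamma\,v_y\,dx
 \leq C\int_\Lambda\zeta_1H\hat v\,dx.
\]
The last integral is positive and finite. On the other hand,
\[
 \inf_{x'}\frac{\kappa\zeta_0}{\zeta_1}
 =\inf_{x'}\,(R^2+|x'|^2)\kappa(x')\to\infty\qquad\text{as }R\to\infty.
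\]
This is a contradiction.

Assume next (iii), and put $Z:=v-u$. The tensor
\[
 S_u:=\nabla u\otimes\nabla u-\bigl(\tfrac12|\nabla u|^2-F(u)\bigr)\mathrm{Id}
\]
is divergence free, and $S_u\nu=\frac12|\nabla u|^2\nu$ on $\partial\Omega$.
The same holds for $S_v$. We have
\[
 |S_v-S_u|\leq C\hat Z\hat v\ \text{ in }\Omega,\qquad
 |\nabla v|^2-|\nabla u|^2\geq\hat Z\hat v\ \text{ on }\partial\Omega.
\]
The first bound follows from \eqref{hat}, and the second from
$|\nabla Z|=|\nabla v|-|\nabla u|$ on $\partial\Omega$. Given $R$, choose a
ball $B_R(x_*)\subset\Omega$, and set
\[
 \zeta:=(R^2+|x-x_*|^2)^{-d},\qquad X:=\zeta\,(x-x_*).
\]
Then $|DX|\leq C\zeta$, and convexity gives $X\cdot\nu\geq R\zeta$ on
$\partial\Omega$. The divergence theorem applied to $(S_v-S_u)X$ yields
\begin{equation}\label{pohozaev}
 R\int_{\partial\Omega}\zeta\hat Z\hat v\,dS
 \leq C\int_\Omega\zeta\hat Z\hat v\,dx<\infty.
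\end{equation}
Since $\Delta Z\geq c_0Z$ on $\{\rho>R_1\}$, Lemma~\ref{lem-deep} and
\eqref{harnack} allow us, for large $R$, to restrict the volume integral to
$\{\rho\leq R_2\}$. At a point $x$ of this set, \eqref{harnack} along the
segment to a nearest boundary point gives
\[
 (\zeta\hat Z\hat v)(x)\leq
 C\int_{\partial\Omega\cap B_{R_2+1}(x)}\zeta\hat Z\hat v\,dS.
\]
After integration in $x$, the right side of \eqref{pohozaev} is therefore at
most $C\int_{\partial\Omega}\zeta\hat Z\hat v\,dS$. This integral is positive
by the Hopf lemma. Hence $R\leq C$, which is false for large $R$.
\end{proof}

\section{Nonuniqueness and nonmonotonicity}\label{sec-sharp}

It remains to prove Theorem~\ref{thm-sharp}. Let $f$ be as in that theorem,
extended to $\R$ as an odd function. We use the following results of Ji. They
are \cite[Lemmas~3.1 and 3.2]{Ji2026}, together with the functions
$\psi_0,\psi_B$ from the proof of the first of these lemmas.

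\begin{lem}[\cite{Ji2026}]\label{lem-ji}
There are an interval $I=(-L,L)$, constants $C,\mu,\kappa_0>0$, and functions
$B,\psi_0,\psi_B\in C^2(\overline I)$ and $W,P\in C^2(\overline I\times\R)$
with the following properties.
\begin{enumerate}
 \item[(i)] We have $-B''=f(B)$ and $0<B<1$ in $I$, and $B(\pm L)=0$. The
 functions $\psi_0,\psi_B$ are positive, they equal $1$ at $\pm L$, and
 \[
  -\psi_0''-f'(0)\psi_0=-\psi_B''-f'(B)\psi_B=1.
 \]
 \item[(ii)] In $I\times\R$ we have $-W_{x_1x_1}-W_{ss}=f(W)$, $0<W<B$ and
 $W_s>0$. The function $W$ for $s\leq0$, and the function $W-B$ for $s\geq0$,
 are bounded by $Ce^{-\mu|s|}$ together with their first and second
 derivatives.
 \item[(iii)] We have $P\geq B$, $P_t\geq0$ and
 $-P_{x_1x_1}-P_{tt}-f(P)\geq\kappa_0|P_{tt}|$. Moreover $P>1$ for $t\geq0$,
 and $P\leq B+Ce^{\mu t}$ for $t\leq0$.
\end{enumerate}
\end{lem}

Fix $\chi\in C^\infty(\R;[0,1])$ that vanishes on $(-\infty,-1]$ and equals
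$1$ on $[1,+\infty)$. As in \cite{Ji2026}, put
\[
 \Psi(x_1,s):=(1-\chi(s))\psi_0(x_1)+\chi(s)\psi_B(x_1),\qquad
 c_1:=\tfrac12\inf\Psi>0.
\]
Then for some $C_0$,
\begin{equation}\label{Psi}
 -\Psi_{x_1x_1}-\Psi_{ss}-f'(W)\Psi\geq\tfrac12-C_0W_s
 \qquad\text{in }I\times\R.
\end{equation}
Indeed, the left side equals $1$ for $x_1=\pm L$ and tends uniformly to $1$ as
$|s|\to\infty$. So it exceeds $1/2$ outside a compact subset of $I\times\R$,
and on that subset $W_s$ has a positive minimum.

Write $x=(x_1,z,y)\in\R\times\R^m\times\R$ and $\jb z:=(1+|z|^2)^{1/2}$, and
let $\mathcal S:=\{|x_1|<L\}$. For $\alpha\in[1,4]$, call
$G\in C^\infty(\R^m)$ \emph{$\alpha$-admissible} if its derivatives of orders
$1,2,3$ are bounded and
\begin{equation}\label{admissible}
 \Delta G\geq c\jb z^{-\alpha},\qquad
 |\nabla G|^2|D^2G|+|D^2G|^2+|\nabla G||D^3G|\leq C\jb z^{-\alpha}
\end{equation}
for some $c,C>0$. Given such a function $G$, a number $b\in\R$ and a large
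$R$, define
\begin{gather*}
 g(z):=b+G(z/R),\qquad a:=(1+|\nabla g|^2)^{-1/2},\qquad
 \omega(z):=R^{-3}\jb{z/R}^{-\alpha},\\
 V^\pm[g]:=W(x_1,s_\pm)\pm\omega\Psi(x_1,s_\pm),\qquad s_\pm:=a\,(y\mp g).
\end{gather*}
We call $s_\pm$ the \emph{phase} of $V^\pm[g]$. Barriers of this form appear
in \cite{Ji2026} with $m=1$ and $G=\jb z$. Below, $O(\cdot)$ and $o(\cdot)$
refer to $R\to\infty$ and are uniform in $x$ and $b$.

\begin{lem}\label{lem-barrier}
For all large $R$, independently of $b$, the functions $V^\pm=V^\pm[g]$
satisfy
\[
 \pm\bigl(-\Delta V^\pm-f(V^\pm)\bigr)\geq\omega/4\qquad\text{in }\mathcal S.
\]
\end{lem}

\begin{proof}
For $s=s_\pm$ we compute
\begin{align*}
 |\nabla s|^2&=1\mp2s\,\nabla a\cdot\nabla g+s^2|\nabla a|^2/a^2,\\
 \Delta s&=\mp a\Delta g\mp2\nabla a\cdot\nabla g+s\,\Delta a/a.
\end{align*}
Here $a=1+o(1)$, $|\nabla a|\leq|\nabla g||D^2g|$ and
$|\Delta a|\leq C(|D^2g|^2+|\nabla g||D^3g|)$. By \eqref{admissible},
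\begin{gather*}
 cR\omega\leq\Delta g\leq CR^{-2},\\
 |\nabla s|^2=1+O\bigl((1+s^2)\omega/R\bigr),\qquad
 \Delta s=\mp a\Delta g+O\bigl((1+|s|)\omega/R\bigr).
\end{gather*}
The derivatives $W_s$ and $W_{ss}$ decay exponentially in $|s|$, and $\Psi_s$
vanishes for $|s|\geq1$. Also $|\nabla\omega|+|\Delta\omega|=O(\omega/R)$.
Expanding $f$ at $W$, we obtain
\[
 \pm\bigl(-\Delta V^\pm-f(V^\pm)\bigr)=a\,\Delta g\,W_s
 +\omega\bigl(-\Psi_{x_1x_1}-\Psi_{ss}-f'(W)\Psi\bigr)+o(\omega).
\]
By \eqref{Psi}, this is at least
$\omega\bigl(\frac12+(cR/2-C_0)W_s\bigr)+o(\omega)$, which proves the lemma.
\end{proof}

We now build the epigraph. Let $G$ be $\alpha$-admissible with
$G\geq\log\jb z$, and set
\[
 Y(z):=\frac{50}\mu\bigl(\log R+G(z/R)\bigr).
\]
Lemma~\ref{lem-barrier} applies to $g=Y$. Since
$e^{-\mu Y/10}\leq(R\jb{z/R})^{-5}$, we have
\begin{equation}\label{tails}
 \inf Y\to\infty\qquad\text{and}\qquad Ye^{-\mu Y/5}=o(\omega).
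\end{equation}
Let $\Theta\in C^\infty(\R)$ vanish on $(-\infty,0]$, with $\Theta'>0$ on
$(0,+\infty)$ and $\Theta(1)=1$. Put
$\Xi(x_1):=(L^2-x_1^2)/(L^2+x_1^2)$ and
\[
 \Phi(x):=\Xi(x_1)+\Theta(y-4Y)-\Theta(-y-4Y)+\frac{\omega}{RY}\,(y-4Y).
\]

\begin{lem}\label{lem-domain}
For large $R$, the set $\{\Phi>0\}$ is the uniformly $C^{2,\gamma}$ epigraph
of a smooth function $\varphi_G$. It satisfies $\varphi_G(\pm L,z)=4Y(z)$ and
\begin{equation}\label{phibounds}
 |\varphi_G|\leq4Y+1,\qquad|\nabla\varphi_G|\leq C_R\,Y\jb z^\alpha.
\end{equation}
\end{lem}

\begin{proof}
We have $\Phi>0$ for $y\geq4Y+1$, $\Phi<0$ for $y\leq-4Y-1$, and
$\Phi_y\geq\omega/(RY)$ everywhere. Hence $\{\Phi=0\}$ is a smooth graph. It
contains the points $(\pm L,z,4Y)$. The derivatives of $\Phi$ of orders
$1,2,3$ are bounded on $\{|y|\leq4Y+2\}$, and this set contains a neighborhood
of the graph of fixed width. This proves \eqref{phibounds}.

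Uniform regularity follows from the implicit function theorem once
$|\nabla\Phi|$ is bounded below on the graph. Where $|\Xi|\leq1/2$, we have
$|\Phi_{x_1}|=|\Xi'|\geq c$. At the other points of the graph, one of the two
values of $\Theta$ in the definition of $\Phi$ lies in $[1/4,1]$, so
$\Phi_y\geq c$.
\end{proof}

\begin{prop}\label{prop-examples}
Let $G$ be $\alpha$-admissible with $G\geq\log\jb z$, and let $R$ be large.
Let $\Omega\subset\R^{m+2}$ be the epigraph of any continuous function that
agrees with $\varphi_G$ for $|x_1|\leq L$.
\begin{enumerate}
 \item[(i)] Problem \eqref{main} has at least two positive bounded solutions.
 \item[(ii)] If there is also an $\alpha$-admissible function $G_0$ with
 $-1\leq G_0\leq0$, then \eqref{main} has a positive bounded solution whose
 vertical derivative changes sign.
\end{enumerate}
\end{prop}

\begin{proof}
We first turn barriers in $\mathcal S$ into barriers in $\Omega$. Suppose that
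$V^+,V^-\in C^2(\overline{\mathcal S})$ are a supersolution and a subsolution
of $-\Delta V=f(V)$ in $\mathcal S$, respectively, and that
\begin{equation}\label{conditions}
 \begin{aligned}
 &V^+>0,&\qquad&V^+\geq B+c_1\omega\ \text{ for }y=2Y,\\
 &V^-\leq B-c_1\omega,&&V^-<0\ \text{ for }y\leq-2Y.
 \end{aligned}
\end{equation}
Since $B\leq C\Xi$ on $\overline I$, on the closed set $\{V^-\geq0\}$ we have
$\Xi\geq c\omega$ and $y>-2Y$. There $\Phi\geq\Xi-6\omega/R>0$, so this set
lies in $\Omega\cap\mathcal S$. Thus $\underline V:=(V^-)_+$, extended by
zero, is a weak subsolution in $\cH(\Omega)$ with values in $[0,1]$.

Next let $\widetilde P:=P(x_1,y-4Y)$. Since $\Delta Y\geq0$ and
$\nabla Y=o(1)$, Lemma~\ref{lem-ji}(iii) gives
\[
 -\Delta\widetilde P-f(\widetilde P)\geq
 (\kappa_0-16|\nabla Y|^2)|P_{tt}|+4\,\Delta Y\,P_t\geq0
 \qquad\text{in }\mathcal S.
\]
Define in $\Omega$
\[
 \overline V:=\begin{cases}
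 \min\{V^+,\widetilde P,1\}&\text{in }\mathcal S\cap\{y\leq2Y\},\\
 \min\{\widetilde P,1\}&\text{in }\mathcal S\cap\{y>2Y\},\\
 1&\text{outside }\mathcal S.
 \end{cases}
\]
By \eqref{tails} and \eqref{conditions}, $V^+>\widetilde P$ on $\{y=2Y\}$.
Also $\overline V=1$ for $y\geq4Y$, while
$\Omega\cap\partial\mathcal S\subset\{y>4Y\}$ by Lemma~\ref{lem-domain}. Hence
$\overline V$ is locally a minimum of classical supersolutions. It is
therefore a weak supersolution in $\Omega$, with values in $(0,1]$ and with
gradient bounded on bounded sets.

(i) The functions $V^\pm=V^\pm[Y]$ satisfy \eqref{conditions} by
Lemma~\ref{lem-ji}(ii) and \eqref{tails}. The set $\Omega\cap\{y>4Y\}$
contains arbitrarily large balls, so some function \eqref{bump} lies below
$\overline V$. Lemma~\ref{lem-extremal}(ii) gives positive solutions
$u_1\leq\overline V$ and $\underline V\leq u_2\leq1$. The origin belongs to
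$\Omega$, and
\[
 u_1(0)\leq V^+(0)=o(1),\qquad u_2(0)\geq V^-(0)=B(0)-o(1).
\]
Thus $u_1\neq u_2$.

(ii) Put $g_0:=G_0(\cdot/R)$ and consider the reversed fronts
\[
 V_0^\pm(x_1,z,y):=V^\pm[g_0](x_1,z,-y).
\]
They satisfy the inequalities of Lemma~\ref{lem-barrier}. Their phases are
$a_0(-y\pm|g_0|)$, where $a_0:=(1+|\nabla g_0|^2)^{-1/2}$. Since $W_s>0$, it
follows that $V_0^-<V_0^+$. Define
\[
 V^\pm:=(1-\beta_\pm)V_0^\pm+\beta_\pm V^\pm[Y],\qquad
 \beta_\pm:=\chi(\pm y-Y/2).
\]
On $\{|y-Y/2|\leq1\}$ the phases of $V_0^+$ and $V^+[Y]$ are both at most
$-Y/5$. On $\{|y+Y/2|\leq1\}$ the phases of $V_0^-$ and $V^-[Y]$ are both at
least $Y/5$. On the corresponding set, the terms containing $\Psi$ therefore
cancel in $D^\pm:=V^\pm[Y]-V_0^\pm$, and
\[
 |D^\pm|+|\nabla D^\pm|\leq CYe^{-\mu Y/5}=o(\omega).
\]
The first and second derivatives of $\beta_\pm$ are bounded. So the
interpolation produces an error $o(\omega)$ in the differential inequalities,
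and
\[
 \pm\bigl(-\Delta V^\pm-f(V^\pm)\bigr)\geq\omega/4-o(\omega)>0
 \qquad\text{in }\mathcal S.
\]
Conditions \eqref{conditions} hold as before.

We claim that $V^-<V^+$ in $\mathcal S$. For $|y|\leq Y/4$ we have
$V^\pm=V_0^\pm$. In the remaining regions, Lemma~\ref{lem-ji}(ii) and
\eqref{tails} give
\begin{align*}
 V^-=V_0^-<0<V^+\qquad&\text{for }y\geq Y/4,\\
 V^+=V_0^+>B>V^-\qquad&\text{for }y\leq-Y/4.
\end{align*}
This proves the claim. Since also $V^-\leq B\leq\min\{\widetilde P,1\}$, we
have $\underline V\leq\overline V$. By Lemma~\ref{lem-extremal}(ii), there is
a positive solution $u$ between them. The points $(0,0,\pm Y(0)/4)$ belong to
$\Omega$, and
\[
 u\bigl(0,0,-Y(0)/4\bigr)\geq B(0)-o(1),\qquad
 u\bigl(0,0,Y(0)/4\bigr)\leq o(1).
\]
Hence $\partial_yu$ is negative somewhere. It is also positive somewhere,
because $u\to1$ along vertical lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
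It suffices to treat the smallest dimension in each assertion. Indeed,
$\varphi$ and the solutions can be extended to be constant in additional
horizontal variables. We apply Proposition~\ref{prop-examples}, with $R$ large
and fixed, and use \eqref{phibounds}. In $\R^m$,
\[
 \Delta\jb z=\frac{m-1}{\jb z}+\frac1{\jb z^3},\qquad
 \Delta\log\jb z=\frac{m-2}{\jb z^2}+\frac2{\jb z^4}.
\]
The second expression in \eqref{admissible} is at most $C\jb z^{-1}$ for
$G=\jb z$, and at most $C\jb z^{-4}$ for $G=\log\jb z$.

We begin with (ii). For $m=2$, the function $G=\jb z$ is $1$-admissible and
gives $|\nabla\varphi_G|\leq C\jb z^2$. Also for $m=2$, the function
$G=\log\jb z$ is $4$-admissible and gives $|\varphi_G|\leq C\log(2+|z|)$. For
$m=1$, define $G$ by
\[
 G''=\jb z^{-1-\varepsilon},\qquad G(0)=G'(0)=0.
\]
Then $G'$ is bounded and $G$ is $(1+\varepsilon)$-admissible. Moreover
$G\geq\log\jb z$, because $(\log\jb z)''\leq\jb z^{-2}$. This choice gives
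$|\nabla\varphi_G|\leq C\jb z^{2+\varepsilon}$.

For (iii), take $m=3$, $\delta:=\varepsilon/2$, $\alpha:=2+\delta$, and
\[
 G:=\log\jb z,\qquad G_0:=-\jb z^{-\delta}.
\]
We have $\Delta G\geq\jb z^{-2}$ and
$\Delta G_0\geq\delta(1-\delta)\jb z^{-2-\delta}$. For both functions the
second expression in \eqref{admissible} is at most $C\jb z^{-4}$, so both are
$\alpha$-admissible. Proposition~\ref{prop-examples}(ii) applies, and
\eqref{phibounds} gives the stated bounds.

Finally we prove (i). Let $\{\lambda_j\}$ be the given countable set, and let
$\varphi_G$ be the function constructed above for $m=1$. Choose
$\xi_j\in\R$ so that the intervals $|x_1-\xi_j|\leq L\lambda_j^{-1/2}+1$ are
pairwise disjoint. Using cutoffs in $x_1$, we obtain
$\varphi\in C^\infty(\R^2)$ such that
\[
 \varphi(x_1,z)=\lambda_j^{-1/2}\varphi_G\bigl(\lambda_j^{1/2}(x_1-\xi_j),
 \lambda_j^{1/2}z\bigr)\qquad\text{for }|x_1-\xi_j|\leq L\lambda_j^{-1/2}.
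\]
Let $\Omega$ be its epigraph. For every $j$,
Proposition~\ref{prop-examples}(i) applies to
$\lambda_j^{1/2}(\Omega-(\xi_j,0,0))$. Scaling back, we conclude that
$\lambda_j\in\Sigma(f,\Omega)$.
\end{proof}

\end{document}
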